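# Two-scale Logarithms in the Effective Potential to All Powers of the Mass Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Ford's conjecture for the leading logarithms in $O(N)$ scalar and Yukawa theories is proved when the radial scalar is light, and shown to fail when it is heavy. In the second case the leading logarithms are summed in closed form to all loops and all powers of the mass ratio through next-to-leading order in $1/N$, and for every $N$ through the fourth power of the light squared mass. The sub-leading logarithms of the scalar theory are summed through the third power. A limiting case gives the $1/N$ correction to the leading chiral logarithms at every loop order.

## 1. Introduction

The loop expansion of the effective potential contains a logarithm $\ln(M^2(\phi)/\mu^2)$ for each field-dependent mass. With one mass, the renormalisation group (RG) sums these logarithms [1,2]. With two, it only relates different values of $\mu$, and the logarithms of the mass ratio must be supplied as a boundary condition. Ford [3] conjectured such boundary conditions for the $O(N)$ scalar and Yukawa theories: when $\mu$ equals the Goldstone or fermion mass, the leading logarithms should be those of a single scalar field. He left open the proof, the comparison with the $1/N$ correction to the potential, and the sub-leading logarithms.

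Several other methods have been developed. Schemes with more than one renormalisation scale [4] assume that no large logarithm remains once each scale is set equal to a mass. Decoupling was used in ref. [5], and the infrared singularities due to Goldstone bosons were treated in ref. [7]. The closest work to ours is that of Manohar and Nardoni [6], who match onto an effective theory with a tadpole condition. They compute the leading logarithms and the one-loop constant terms in both of Ford's models, at a fixed low order in the mass ratio. In that method each further power requires further operators and their anomalous dimensions.

A sum over all powers is a harder problem, because it contains the leading logarithms of the massive non-linear sigma model. These have been summed at leading order in $1/N$ and computed to six loops for general $N$ [8], but attempts to guess the general term did not succeed [9].

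In this paper we carry out the sum over all powers through next-to-leading order in $1/N$. We also show that the $1/N$ expansion terminates at each power, so that it yields results exact in $N$. All statements hold order by order in $\overline{\rm MS}$ perturbation theory, as expansions in the mass ratio.

Section 2 reduces the leading logarithms to the leading poles of a class of graphs, and evaluates these poles for rings of bubbles. Section 3 treats the scalar theory, section 4 its non-linear limit, and section 5 the Yukawa theory. Sub-leading logarithms are summed in section 6, and section 7 is a discussion.

## 2. Massive theories with two scales

Let $a\ll A$ be the two tree-level squared masses. We use them as independent variables in place of $m^2$ and $\phi^2$. Write $\kappa=\hbar/(4\pi)^2$ and $d=4-2\epsilon$, and let $\int_p$ denote the Euclidean $\overline{\rm MS}$ loop integral.

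We use the large mass expansion [10]. As $a/A\to0$, a graph is asymptotic to a sum over subgraphs which contain all its heavy lines and whose components are one-particle irreducible (1PI) in the light lines. Each subgraph is Taylor expanded in the light mass and its external momenta, and inserted as a vertex. This holds for every coefficient of the Laurent series in $\epsilon$. A loop inside the subgraph is called hard and gives a factor $(\mu^2/A)^\epsilon$. The other loops are soft and each gives $(\mu^2/a)^\epsilon$.

The $\nu$-loop potential therefore has the form

$$V^{(\nu)}\sim\kappa^\nu A^2\sum_k\Big(\frac aA\Big)^kP_{\nu k}\Big(\ln\frac A{\mu^2},\ln\frac a{\mu^2}\Big),\tag{2.1}$$

with polynomials $P_{\nu k}$. We define the sum of the leading logarithms, $L$, by keeping the part of degree $\nu$ in every $P_{\nu k}$. No leading logarithm can then be hidden in a function of $a/A$.

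Set $\mu^2=A$ and $u=\ln(A/a)$. Before the limit $\epsilon\to0$ is taken, the renormalised coefficient $P_{\nu k}$ is

$$\sum_{j=0}^{\nu}C_j(\epsilon)\,e^{j\epsilon u}=\sum_{j=0}^{\nu}\tilde C_j(\epsilon)\Big(\frac{e^{\epsilon u}-1}{\epsilon}\Big)^j,\qquad \tilde C_\nu=\epsilon^\nu C_\nu ,\tag{2.2}$$

where $C_j$ collects the terms with $j$ soft loops. The sum is finite for all $u$, and the functions on the right tend to the independent functions $u^j$. Hence every $\tilde C_j$ is finite, and the coefficient of $u^\nu$ is $\lim\epsilon^\nu C_\nu$. This is a version of Weinberg's consistency argument [11,12].

Now $C_\nu$ involves neither counterterms nor hard loops. Let $V_{\rm soft}$ be the tree potential plus the unrenormalised 1PI vacuum graphs, with every heavy propagator expanded in its momentum. We have shown that

$$L(\mu^2=A)=\lim_{\epsilon\to0}V_{\rm soft}\big|_{\kappa\to\epsilon\ell},\tag{2.3}$$

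where the limit is taken at fixed $\ell$, and afterwards

$$\ell=\kappa\ln(A/a).$$

An arrow will denote this limit. For example,

$$\hbar\int_p\frac1{p^2+a}\to-\ell a,\qquad \hbar\int_p\ln(p^2+a)\to-\tfrac12\ell a^2 .\tag{2.4}$$

The RG equation expresses $\partial V^{(\nu)}/\partial\ln\mu$ through lower orders, so by induction $P_{\nu k}$ has degree at most $\nu$. Higher-loop RG functions, and derivatives acting on the masses inside logarithms, affect only terms of lower degree. Thus, as in ref. [3], $L$ at any $\mu$ follows from eq. (2.3) on replacing all parameters outside $\ell$ by their one-loop running values at $s=\kappa\ln(A/\mu^2)$.

We shall need the limit (2.3) for rings of light bubbles. With $z=p^2$, the bubble is

$$B(z)=\hbar\int_q\frac1{(q^2+a)((q+p)^2+a)}=\frac\kappa\epsilon\,[1+O(\epsilon)]\;{}_2F_1\Big(\epsilon,1;\tfrac32;-\frac z{4a}\Big),$$

where the prefactor is independent of $z$. Put $\beta=\sqrt{1+4a/z}$. For $z>4a$ the connection formula gives the hypergeometric function as

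$$\frac{\Gamma(\frac32)\Gamma(1-\epsilon)}{\Gamma(\frac32-\epsilon)}\Big(\frac{4a}z\Big)^{\epsilon}\beta^{1-2\epsilon}-\frac{2a}{(1-\epsilon)z}\,{}_2F_1\Big(1,\tfrac12;2-\epsilon;-\frac{4a}z\Big).\tag{2.5}$$

Apart from the factor $z^{-\epsilon}$, the two terms are convergent series in $a/z$. At $\epsilon=0$ they equal $\beta$ and $1-\beta$.

Consider $\hbar\int_pz^iB^r$, whose radial measure is $\kappa[1+O(\epsilon)]z^{1-\epsilon}dz$. A further pole can come only from large $z$, and there only from the terms $z^{-2}$ of the series. If the first term of eq. (2.5) is taken $j$ times, this pole is $1/((j+1)\epsilon)$. Since $1/(j+1)=\int_0^1(1-w)^jdw$, the binomial theorem gives

$$\hbar\int_pz^iB^r\to\ell^{\,r+1}\int_0^1dw\,[z^{-2}]\;z^i(1-w\beta)^r ,\tag{2.6}$$

where $[z^{-2}]$ extracts a Laurent coefficient.

Let the heavy field have a self-energy $\Pi(z,B)$, polynomial in $z$ and $B$. Suppose that at large $z$

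$$D(z)\equiv z+A+\Pi\big(z,\ell(1-w\beta)\big)=d_0z+d_1+d_2/z+\dots\tag{2.7}$$

By eq. (2.6), the soft part of the ring sum $\frac\hbar2\int_p\ln[1+\Pi/(z+A)]$ tends to

$$\frac\ell2\int_0^1dw\,[z^{-2}]\ln\frac{D}{z+A},$$

with the coefficient taken on a circle in $4a<|z|<A$.

For small $\ell$, Rouché's theorem shows that $D$ has exactly one zero outside this circle, at $z=-Z$ with $Z$ near $A$. Split the logarithm into $\ln[D/(z+Z)]$ and $\ln[(z+Z)/(z+A)]$. The second piece is analytic inside the circle and does not contribute. The first is analytic outside it and can be expanded at infinity. Therefore

$$\frac\hbar2\int_p\ln\Big[1+\frac{\Pi}{z+A}\Big]_{\rm soft}\to\frac\ell4\int_0^1dw\Big[Z^2-\frac{d_1^2}{d_0^2}+\frac{2d_2}{d_0}\Big].\tag{2.8}$$

Summing the poles of bubble chains is an old technique [13]. Eq. (2.8) does it with massive bubbles and to all powers of $a/A$.

## 3. $O(N)$ symmetric $\phi^4$ theory

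Take $N=n+1$ scalar fields with tree potential

$$V^{(0)}=\Lambda+\tfrac12m^2\phi^2+\tfrac1{24}\lambda\phi^4 .$$

The radial and Goldstone squared masses are

$$H=m^2+\tfrac12\lambda\phi^2,\qquad G=m^2+\tfrac16\lambda\phi^2,$$

and we put $\Delta=H-G=\lambda\phi^2/3$. At one loop $\phi$ does not run, and

$$\frac{d\lambda}{ds}=\frac{N+8}6\lambda^2,\qquad\frac{dm^2}{ds}=\frac{N+2}6\lambda m^2,\qquad\frac{d\Lambda}{ds}=\frac N4m^4 .\tag{3.1}$$

Suppose first that $H\ll G$. This regime is defined by continuation in $\phi^2$. For real $\phi$ it corresponds to the neighbourhood of the inflection point $H=0$, where $G<0$.

Every Goldstone line belongs to a closed Goldstone loop. In $V_{\rm soft}$ the integrand of such a loop is polynomial in its momentum, so the integral vanishes. Only the graphs of the $N=1$ theory remain, and their leading logarithms are known [2]. Hence

$$L(\mu^2=G)=\frac{\lambda\phi^4}{24K}+\frac{m^2\phi^2}{2K^{1/3}}-\frac{m^4}{2\lambda}\big(K^{1/3}-1\big)+\Lambda,\qquad K=1+\tfrac32\lambda\ell .\tag{3.2}$$

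This is Ford's conjecture, eq. (3.7) of ref. [3]. In this regime it holds to all loops and has no power corrections.

Now let $G\ll H$, which is the neighbourhood of the tree minimum. Set $\mu^2=H$, $\ell=\kappa\ln(H/G)$, and

$$c=\tfrac16n\lambda\ell,\qquad\theta=\frac c{1+c},\qquad x=\frac GH .$$

Following ref. [14], introduce an auxiliary field by writing the potential as $\Lambda+\frac12\chi\phi^2-\frac3{2\lambda}(\chi-m^2)^2$. Then $V(\phi)$ is the stationary value in $\chi$ of the 1PI potential for both fields. The Goldstone fields $\pi$ have squared mass $\chi$. The fluctuations $h$ and $\sigma$ of $\phi$ and $\chi$ have vertices $\frac12\sigma\pi^2$ and $\frac12\sigma h^2$, and propagators

$$\langle hh\rangle=\frac1{z+\chi+\Delta},\qquad\langle h\sigma\rangle=\frac{\lambda\phi/3}{z+\chi+\Delta},\qquad\langle\sigma\sigma\rangle=-\frac\lambda3\,\frac{z+\chi}{z+\chi+\Delta}.\tag{3.3}$$

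At the stationary point $\chi=G+O(\hbar)$, and expanding about $G$ does not change the number of hard loops. So $L$ is the stationary value of $U(\chi)$, the limit (2.3) of the soft graphs with these rules. The limit exists graph by graph, because a massive $\nu$-loop graph with polynomial vertices has a pole of order at most $\nu$.

A loop made only of $h$ and $\sigma$ lines vanishes. These lines therefore form trees which end on $\sigma\pi^2$ vertices. A tree with $k\ge2$ ends has $k-2$ vertices $\sigma h^2$, so its lines have $2k-2$ endpoints of type $\sigma$ and $2k-4$ of type $h$. It must contain a $\langle\sigma\sigma\rangle$ line, and so is $O(\chi)$ when $z\sim\chi$.

A graph with $I$ Goldstone lines and $T$ trees has $\nu=I-T+1$ loops. It is thus of order

$$\chi^{2\nu-I+T}=\chi^{\nu+1}.\tag{3.4}$$

Let $U_p$ collect the graphs with $\nu-p\ge1$ Goldstone loops. At fixed $\chi$ and $\Delta$ each is proportional to $\lambda^{\nu-1}n^{\nu-p}$. For $p\ge1$, $U_p$ is therefore a sum of terms

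$$\text{const}\times\lambda^{-1}n^{-p}c^\nu\chi^k\Delta^{2-k},\qquad k\ge\nu+1\ge p+2 .\tag{3.5}$$

The number $p$ counts the loops left when each Goldstone loop is shrunk to a point. For $p=0$ the only 1PI graph is a single Goldstone loop. With the tree term included,

$$U_0=\Lambda-\frac{3m^4}{2\lambda}+\frac3{2\lambda}\big[2G\chi-(1+c)\chi^2\big],\tag{3.6}$$

which is stationary at $\chi=(1-\theta)G$.

Put $\chi=(1-\theta)G\zeta$ and use $c^\nu(1-\theta)^k=\theta^\nu(1-\theta)^{k-\nu}$ in eq. (3.5). Then

$$U=\Lambda-\frac{3m^4}{2\lambda}+\frac{3(1-\theta)G^2}{2\lambda}\Big[2\zeta-\zeta^2+\sum_{p\ge1}\Big(\frac xn\Big)^pu_p\Big],\tag{3.7}$$

where each $u_p$ is a power series in $x$ with coefficients polynomial in $\theta$ and $\zeta$. Solving for $\zeta$ by iteration preserves this form, so

$$L(\mu^2=H)=\Lambda-\frac{3m^4}{2\lambda}+\frac{3(1-\theta)G^2}{2\lambda}\Big[1+\sum_{p\ge1}\frac{Y_p(\theta,x)}{n^p}\Big],\qquad Y_p=O(x^p).\tag{3.8}$$

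At each power of $x$ the $1/n$ expansion terminates, and the sum over all loops is a polynomial in $\theta$.

To find $Y_1$ we need $U_1$ at $\zeta=1$. The 1PI graphs with $p=1$ are the rings of Goldstone bubbles joined by $\langle\sigma\sigma\rangle$ lines. Their sum is eq. (2.8) with $a=\chi$, $A=\chi+\Delta$ and $\Pi=\frac16n\lambda(z+\chi)B$. Thus

$$D=z+\chi+\Delta+c\,(z+\chi)(1-w\beta).$$

Now $(z+\chi)\beta=z+3\chi+O(z^{-2})$. With $\eta=\theta w$ and $\zeta=1$ we find

$$d_0=(1+c)(1-\eta),\qquad d_1=H-3G\eta,\qquad d_2=0 .$$

Writing $Z=(1-\theta)S$, we obtain

$$\boxed{\;Y_1=\frac1{G^2}\int_0^\theta d\eta\Big[S(\eta)^2-\Big(\frac{H-3G\eta}{1-\eta}\Big)^2\Big],\qquad S-H=\eta\,(S-G)\sqrt{1-\frac{4G}S}\;}\tag{3.9}$$

on the branch $S(0)=H$. This is exact in both the loop order and the mass ratio.

The integral is elementary, since $\eta$ is an explicit function of $S$. Integration by parts gives $\int_0^\theta S^2d\eta=\theta S(\theta)^2-\Phi(S(\theta))+\Phi(H)$, where $R=\sqrt{S(S-4G)}$ and

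$$\Phi(S)=(S+6G-2\Delta)R+6G(2G-\Delta)\ln(S-2G+R)+\frac{2G\Delta}{\sqrt3}\arcsin\frac{S+2G}{2(S-G)} .\tag{3.10}$$

To expand in $x$, put $\xi=G/S$ and

$$Q(\xi)=1-3\xi-(1-\xi)\sqrt{1-4\xi}=2\xi^3+6\xi^4+18\xi^5+\dots$$

The equation for $S$ becomes $\xi=x[1-\eta+\eta Q(\xi)]/(1-3x\eta)$. For small $x$ its solution is analytic on $0\le\eta\le1$ and vanishes at $\eta=1$. The poles of the integrand at $\eta=1$ therefore cancel, and the series

$$Y_1=-2\theta^2(x+3x^2+9x^3)+O(x^4)\tag{3.11}$$

converges for small $x$, uniformly in $0\le\theta\le1$.

At order $x^2$ we also need $Y_2$. By eq. (3.5), the lowest term of $U_2$ is a single three-loop term $\gamma\,n\ell^3\chi^4/\phi^4$. In section 4 we show that $\gamma=-3/8$. At $x=0$, then,

$$u_1=-2\theta^2\zeta^3,\qquad u_2=-6\theta^3\zeta^4 .$$

The shift of the stationary point adds $\frac14(\partial_\zeta u_1)^2=9\theta^4$ to $u_2$. Hence, **for every $N>1$**,

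$$L(\mu^2=H)=\Lambda-\frac{3m^4}{2\lambda}+\frac{3(1-\theta)G^2}{2\lambda}\Big[1-\frac{2\theta^2}nx-\Big(\frac{6\theta^2}n+\frac{6\theta^3-9\theta^4}{n^2}\Big)x^2+O(x^3)\Big].\tag{3.12}$$

The first term in the bracket is the leading power, which is covered by the method of ref. [6] and is not claimed as new.

As a check, take the two-loop potential [15]. With $l_X=\ln(X/\mu^2)$ and $T_X=X(l_X-1)$, it is

$$\frac{V^{(2)}}{\kappa^2\lambda}=\frac{T_H^2}8+\frac{nT_HT_G}{12}+\frac{n(n+2)T_G^2}{24}-\frac\Delta4I(H,H,H)-\frac{n\Delta}{12}I(H,G,G).\tag{3.13}$$

Here $I$ is the subtracted sunset integral. With $\omega=\frac12(1-\sqrt{1-4x})$,

$$\begin{aligned}I(H,G,G)={}&\tfrac12(H-2G)l_G^2-Hl_Gl_H+2Hl_H+4Gl_G-\tfrac52(H+2G)\\&-H\sqrt{1-4x}\,\Big[\ln^2\omega-\tfrac12\ln^2x-2\,{\rm Li}_2(\omega)+\tfrac{\pi^2}6\Big].\end{aligned}\tag{3.14}$$

At $\mu^2=H$ the double logarithm in $V^{(2)}$ is $\frac1{24}\lambda\ell^2[n^2G^2-nH^2Q(x)]$. This agrees with eqs. (3.8) and (3.9) to all powers of $x$.

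The two-loop test in ref. [3] did not count the double logarithm in the second line of eq. (3.14). The conjectured formula consequently contains a term $-\frac1{24}n\lambda\ell^2H^2$ as $G\to0$, which the potential does not have. So the conjecture fails for $G\ll H$.

The conjectured formula also diverges as $\ell\to\infty$ when $N\le4$. In eq. (3.8) every power of $G$ carries the factor $1-\theta$, which vanishes in this limit for every $N>1$.

## 4. Non-linear $O(N)$ model

Let $\lambda\to\infty$ at fixed $f^2=-6m^2/\lambda$, and add a source term $-J\phi$. Only the terms with $k=\nu+1$ in eq. (3.5) survive. They are the leading logarithms of the non-linear model with lowest-order Goldstone mass $M_0^2=J/f$. Up to a constant, its vacuum energy $W$ is the stationary value in $\phi$ and $\chi$ of

$$\tfrac12\chi(\phi^2-f^2)-J\phi-\tfrac14n\ell\chi^2+U_1+U_2+\dots\tag{4.1}$$

At leading order in $1/n$, $\phi=fy$ and $\chi=M_0^2/y$, where [8]

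$$y^3-y=X\equiv\frac{n\ell M_0^2}{f^2},\qquad y=1+\frac X2-\frac{3X^2}8+\frac{X^3}2-\frac{105X^4}{128}+\frac{3X^5}2+\dots\tag{4.2}$$

With $r=n\ell\chi/(2\phi^2)$, eq. (2.6) gives

$$U_1=\frac\ell2\int_0^1dw\,[z^{-2}]\ln\Big[1+r\Big(1+\frac z\chi\Big)(1-w\beta)\Big]=-\frac{\ell\chi^2}2\sum_{j\ge1}E_jr^j .$$

At order $r^j$ the $w$ integral is $[1-(1-\beta)^{j+1}]/((j+1)\beta)$. The expansion of $1/\beta$ produces central binomial coefficients, and only the first two terms of $(1-\beta)^{j+1}$ contribute. We find

$$E_j=\frac1{j(j+1)}\Big[\sum_{i=0}^j(-1)^{j-i}\binom ji\binom{2i+4}{i+2}-6\cdot2^j\Big]=1,\;2,\;4,\;\tfrac{83}{10},\;\tfrac{89}5,\;\tfrac{275}7,\dots\tag{4.3}$$

Hence

$$W=-Jf\Big[w_0+\frac{w_1}n+O(n^{-2})\Big],\qquad w_0=1+\int_0^X\frac{dX}{4y^2},\qquad w_1=\sum_{j\ge1}\frac{E_j\,(X/2)^{j+1}}{y^{3j+2}} .\tag{4.4}$$

We now use the result of ref. [12] that the leading logarithms of an effective theory are generated by its one-loop RG equation. They are the tree-level values computed from a running Lagrangian, whose derivative with respect to $\ell$ is the coefficient of $\kappa/\epsilon$ in its own one-loop effective action.

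This fixes $\gamma$. For $n=1$ the field is an angle $\vartheta$ with a free kinetic term and a potential $Jf\,\mathcal U(\vartheta)$. The one-loop divergence of such a theory contains no derivative terms, so the flow closes on the potential (compare ref. [16]):

$$\partial_X\mathcal U=-\tfrac14(\partial_\vartheta^2\,\mathcal U)^2,\qquad\mathcal U=-\cos\vartheta-\frac X4\cos^2\vartheta-\frac{X^2}8\cos\vartheta\cos2\vartheta+\dots$$

One more step at $\vartheta=0$ gives $W=-Jf(1+\frac14X+\frac18X^2+\frac18X^3+\dots)$. On the other hand, the full coefficient of $X^3$ in the bracket of eq. (4.4) is $\frac18-\frac3{8n}-\frac\gamma{n^2}$. Setting $n=1$ gives $\gamma=-3/8$.

The same equation gives the Goldstone pole mass $M_\pi$. The running inverse propagator is $z+M_\pi^2$ times an invertible power series in $z$, and the logarithm of that series integrates to zero. So $\partial W/\partial\ell=-\frac14nM_\pi^4$ by eq. (2.4), and

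$$\frac{M_\pi^2}{M_0^2}=\frac1y+\frac{2y}n\frac{dw_1}{dX}+O(n^{-2}).\tag{4.5}$$

Expanding eq. (4.4),

$$\frac{dw_1}{dX}=\frac X2-\frac{9X^2}8+\frac{21X^3}8-\frac{397X^4}{64}+\frac{19017X^5}{1280}-\frac{23013X^6}{640}+\dots,$$

$$2y\frac{dw_1}{dX}=X-\frac74X^2+\frac{15}4X^3-\frac{135}{16}X^4+\frac{6271}{320}X^5-\frac{23775}{512}X^6+\dots\tag{4.6}$$

These six numbers are the coefficients of $n^{i-1}$ in the $i$-loop leading logarithms of the mass, obtained by computer algebra in ref. [8] and listed in Table 1 of ref. [9]. This tests the ring sum through seven loops in the vacuum energy. Eq. (4.5) extends that sequence to all orders.

## 5. $O(N)$ Yukawa theory

Couple one scalar, with the same tree potential, to $N$ Dirac fields through $g\phi\bar\psi_i\psi_i$. The squared masses are $H$ and $F=g^2\phi^2$, and we expand in their ratio at fixed $\lambda$ and $g$. The one-loop running is

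$$\frac{d\lambda}{ds}=\tfrac32\lambda^2+4N\lambda g^2-24Ng^4,\qquad\frac{dg^2}{ds}=(2N+3)g^4,$$

$$\frac{dm^2}{ds}=\big(\tfrac12\lambda+2Ng^2\big)m^2,\qquad\frac{d\phi}{ds}=-Ng^2\phi,\qquad\frac{d\Lambda}{ds}=\tfrac14m^4 .\tag{5.1}$$

If $H\ll F$, every fermion loop in $V_{\rm soft}$ vanishes. Then $L(\mu^2=F)$ is given by eq. (3.2) with $\ell=\kappa\ln(F/H)$. This proves Ford's second conjecture, eq. (4.9) of ref. [3], to all loops and all powers of $H/F$. At leading power it is the usual statement of decoupling [5,6].

If $F\ll H$, set $\mu^2=H$, $\ell=\kappa\ln(H/F)$ and $c=2Ng^2\ell$. The scalar lines again form trees with at least two ends. A graph with $I$ fermion lines and $T\ge1$ trees has $\nu=I-T+1$ and $T\le I/2$. Its order is $F^{2\nu-I/2}$ or higher, so it is $O(F^{\nu+1})$.

Let $L_p$ collect the graphs with $\nu-p$ fermion loops. At fixed $Ng^2$ and $N\lambda$, $p$ is the order in the $1/N$ expansion. Then

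$$L(\mu^2=H)=V^{(0)}+N\ell F^2+\sum_{p\ge1}L_p,\qquad L_p=O(F^{p+2}).\tag{5.2}$$

The term $L_1$ is the ring sum with self-energy

$$\Pi=2Ng^2\Big[(z+4F)B-2\hbar\int_q\frac1{q^2+F}\Big].$$

Thus $D=z+H+c(z+6F-wz\beta^3)$, where $z\beta^3=z+6F+6F^2/z+\dots$. With $q=cw$, eq. (2.8) gives

$$\boxed{\;L_1=\frac1{8Ng^2}\int_0^cdq\Big[Z^2-\Big(\frac{H+6F(c-q)}{1+c-q}\Big)^2-\frac{12qF^2}{1+c-q}\Big]\;}\tag{5.3}$$

where $Z$ is the solution of

$$(1+c)Z-H-6cF=qZ\,(1-4F/Z)^{3/2}\tag{5.4}$$

that equals $H$ at $c=q=0$. This again contains all loops and all powers.

The integrand expands as $8qF^3/H+12q(1-3c)F^4/H^2+\dots$, so

$$L_1=2Ng^2\ell^2\frac{F^3}H+\big(3Ng^2\ell^2-18N^2g^4\ell^3\big)\frac{F^4}{H^2}+O(F^5).\tag{5.5}$$

At order $F^4$ the only other graphs have three loops and consist of one fermion loop with two scalar chords. (The three-loop graph with a cubic scalar vertex is $O(F^5)$.) Each chord may be replaced by $1/H$. Let $\mathcal S(x)$ be the fermion propagator in position space.

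The uncrossed graph is $\frac{g^2}{2H^2}\mathcal S(0)^2\,\Pi(0)$. Since $\mathcal S(0)\to-\ell F^{3/2}$ and $\Pi(0)\to12Ng^2\ell F$, it contributes $6Ng^4\ell^3F^4/H^2$.

The crossed graph has weight $\frac14N\,{\rm tr}[(\mathcal S(x)\mathcal S(-x))^2]$, while the ring of two bubbles has weight $-\frac14(N\,{\rm tr}[\mathcal S(x)\mathcal S(-x)])^2$. The product $\mathcal S(x)\mathcal S(-x)$ is a multiple of the unit matrix, so the ratio of the two is $-1/(4N)$. By eq. (5.5), the crossed graph contributes $\frac92Ng^4\ell^3F^4/H^2$.

Therefore, **for every $N$**,

$$L(\mu^2=H)=V^{(0)}+N\ell F^2+2Ng^2\ell^2\frac{F^3}H+3Ng^2\ell^2\Big[1-\big(6N-\tfrac72\big)g^2\ell\Big]\frac{F^4}{H^2}+O(F^5).\tag{5.6}$$

As a check, the fermionic part of the two-loop potential is [15]

$$\kappa^2Ng^2\big[T_F^2-2T_FT_H+(4F-H)I(H,F,F)\big].$$

By eq. (3.14), with $x=F/H$, its double logarithm at $\mu^2=H$ is

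$$\tfrac12Ng^2\ell^2H^2\big[(1-4x)^{3/2}-1+6x-6x^2\big].$$

This is exactly the lowest-order term of eq. (5.3). The conjectured formula instead gives $-\frac12Ng^2\ell^2H^2$ as $F\to0$, so it fails for $F\ll H$.

## 6. Sub-leading logarithms

Return to the scalar theory with $m^2<0$. Use the ordinary RG to run to the scale $\mu=M$ defined by $M^2=-2m^2(M)$, and put $\alpha=\kappa\lambda(M)$. As in the theory of the critical equation of state [17], take as variable the exact ratio

$$\chi=V'(\phi)/\phi=J/\phi .$$

The vacuum energy in a small source $J$ has a chiral expansion [11,18]. Its term of order $J^{k+1}$ involves at most $k$ Goldstone loops, and a logarithm $\ln^jJ$ requires at least $j$ of them. The $k$-loop graphs at this order involve only the lowest-order chiral Lagrangian. In our case the low-energy constants are series in $\alpha$ with no large logarithms.

It follows that the term $J^k$ in $\phi=-dW/dJ$ carries at most $k$ logarithms. This property survives the substitution $J=\chi\phi$ and the squaring of $\phi$. Since $G=\frac16\lambda\phi^2-\frac12M^2$,

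$$G=M^2\sum_{k\ge0}\Big(\frac\chi{M^2}\Big)^k\sum_{j=0}^ka_{kj}(\alpha)\,\tau^j,\qquad\tau=\alpha\ln\frac{M^2}\chi,\tag{6.1}$$

with power series $a_{kj}(\alpha)$. The potential is

$$V=V_{\min}+\frac3\lambda\int_0^\chi\chi'\,dG(\chi'),\qquad V_{\min}=\Lambda-\frac{3M^4}{8\lambda}\big[1+\alpha+O(\alpha^2)\big].\tag{6.2}$$

At a fixed power, the infinite series of Goldstone logarithms thus arises only from inverting eq. (6.1). The coefficient of $\alpha^p$ in $a_{kj}$ is a $(j+p)$-loop quantity. So *the $(k+p)$-loop potential determines the $p$-th sub-leading logarithms to all loops, through order $\chi^{k+1}$ in $V$.*

We carry this out for $p=1$ and $k\le2$. Set $M=1$, so that $H=1+3G$, and write

$$\chi=\frac\lambda3\frac{dV}{dG}=G+\alpha f_1(G)+\alpha^2f_2(G)+\dots,\qquad f_1=\tfrac12T_H+\tfrac n6T_G .$$

The part of eq. (3.14) which is not analytic in $G$ is

$$2Gl_G(1-l_H)+\frac{G^2}H\big(\ln^2x+\ln x\big)+\frac{G^3}{H^2}\Big(2\ln^2x+\frac{10}3\ln x\Big)+\dots$$

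Inserting this in eq. (3.13), the logarithmic terms of $f_2$ are

$$-\frac n{12}l_G+G\Big[\frac{n^2}{36}(l_G^2-l_G)-\frac n{18}l_G\Big]+nG^2\Big[-\frac1{12}l_G^2+\frac78l_G\Big]+\dots$$

Those of $f_1f_1'$ are

$$-\frac n{12}l_G+\frac{n^2}{36}G(l_G^2-l_G)+\frac98nG^2l_G+\dots$$

Inversion gives $G=\chi-\alpha f_1+\alpha^2(f_1f_1'-f_2)+\dots$, with the functions evaluated at $\chi$. The terms $\ln\chi$ and $\chi\ln^2\chi$ cancel, as eq. (6.1) requires. What remains gives every coefficient we need except the $O(\alpha)$ correction to $a_{22}=n/12$.

That correction needs no three-loop calculation. The terms with $j=k$ come from the lowest-order chiral Lagrangian, so they make $\phi^2/\phi^2_{\min}$ a universal function of one variable proportional to $\tau\chi$. Hence $a_{22}(1+2a_{00})/a_{11}^2$ is independent of $\alpha$, and equals $3/n$. Altogether,

$$\boxed{\begin{aligned}G={}&\frac\alpha2M^2+\chi\Big[1+\frac{n\alpha}6+\frac n6\Big(1-\frac\alpha3\Big)\tau\Big]\\&+\frac{\chi^2}{M^2}\Big[-\frac{9\alpha}4-\frac{n\alpha}4\tau+\frac n{12}\Big(1-\frac{5\alpha}3\Big)\tau^2\Big]+O(\chi^3)+O(\alpha^2)\end{aligned}}\tag{6.3}$$

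at fixed $\tau$. With two-loop running to the scale $M$, eqs. (6.2) and (6.3) sum the leading and sub-leading logarithms for every $N$, through third order in $\phi^2-\phi_{\min}^2$. For $\alpha\to0$ at fixed $\tau$ they reproduce the first two terms in the bracket of eq. (3.12).

## 7. Discussion

Ford's boundary conditions are exact when the heavier fields can appear only in closed loops. When the heavier field can also be exchanged at tree level, they fail at two loops. The correct boundary conditions are then eqs. (3.8) and (5.2), and the usual one-loop running carries them to any scale.

Beyond the fixed-power results of ref. [6], we have obtained:

i) the sum over all powers of the mass ratio at next-to-leading order in $1/N$, eqs. (3.9) and (5.3);

ii) the termination of the $1/N$ expansion at each power, with explicit sums for every $N$ through $G^4$ and $F^4$, eqs. (3.12) and (5.6);

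iii) the sub-leading logarithms of the scalar theory, eq. (6.3), and a finite prescription for the higher ones.

The first of these also extends the large $N$ summation of ref. [8] by one order in $1/N$.

We have not found a closed form valid for all powers and all $N$ at once. Such a formula would contain the complete leading logarithms of two-flavour chiral perturbation theory for the pion mass. The next step is the full function $Y_2$, which involves Goldstone triangles and boxes joined by bubble chains.
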